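\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbf P}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}
\def\AA{\mathbf A}\def\LL{\mathbf L}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cE{\mathcal E}\def\cK{\mathcal K}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\def\RcHom{R\mathcal{H}om}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}

\title{A direct approach to double spinor Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

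\begin{document}
\maketitle

\begin{abstract}
Two general translates of the spinor tenfold in $\PP^{15}$ meet along a Calabi-Yau
fivefold $X$, and their projective duals along another one, $Y$. Manivel proved that
$X$ and $Y$ are deformation, derived, Hodge and L-equivalent, without being birational.
We give a short proof of this theorem. The derived equivalence is defined by an explicit
sheaf and checked with Beilinson's collection, with no use of homological projective
duality. Non birationality follows from the linear syzygies of $X$ and a dimension count.
\end{abstract}

\noindent{\bf Keywords.} Spinor variety, Calabi-Yau variety, Fourier-Mukai kernel,
linear syzygies, Grothendieck ring of varieties.

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Calabi-Yau manifolds of the same family may share their derived category and their Hodge
structure, and still fail to be birational. Threefolds of this kind were found by Ottem
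and Rennemo \cite{or} and by Borisov, C\u{a}ld\u{a}raru and Perry \cite{bcp}: one intersects
two translates of $G(2,5)$ in $\PP^9$, and then the two dual Grassmannians. Manivel
\cite{man} obtained fivefolds with the same behaviour from the spinor tenfold
$\cS\subset\PP\Delta=\PP^{15}$, where $\Delta$ is a half-spin representation of
$\Spin_{10}$. Given two $\PGL(\Delta)$-translates $\cS_1,\cS_2$ of $\cS$, with projective
duals $\cS_1^\vee,\cS_2^\vee$, let
$$X=\cS_1\cap\cS_2\qquad\mathrm{and}\qquad Y=\cS_1^\vee\cap\cS_2^\vee .$$

\begin{theorem}[Manivel]\label{main}
Suppose that $\cS_1$ and $\cS_2$ meet transversely, as two general translates do.
Then $X$ and $Y$ are smooth Calabi-Yau fivefolds of Picard number one, and:
\begin{enumerate}
\item they are deformation equivalent (Proposition \ref{defeq});
\item they are derived equivalent (Proposition \ref{dereq});
\item $H^5(X,\ZZ)\simeq H^5(Y,\ZZ)$ as polarized Hodge structures (Corollary \ref{hodge});
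\item they are not birational if the translates are general (Proposition \ref{nonbir});
\item they are L-equivalent: $([X]-[Y])\LL^7=0$ in the Grothendieck ring of varieties,
where $\LL=[\AA^1]$ (Proposition \ref{leq}).
\end{enumerate}
\end{theorem}

The aim of this note is to prove the whole statement by more elementary means. Our
argument departs from that of \cite{man} at four places.
\begin{enumerate}
\item In \cite{man} the derived equivalence is deduced from the homological projective
self duality of $\cS$ \cite[Section 6.2]{kuz}, combined with the general theorems of
Jiang, Leung and Xie \cite{jlx} or Kuznetsov and Perry \cite{kp}. We use none of these.
We attach a sheaf on $X$ to each point of $Y$, and show that the Ext groups between two
of them are computed by a sheaf on $\PP^{13}$ built from $\cO(-13),\dots,\cO(-1)$.
So they vanish.
\item The pair $\{\cS_1,\cS_2\}$ is recovered from $X$ in \cite{man} by proving that the
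restricted normal bundles are stable, and then rebuilding each $\cS_i$ from its normal
bundle. We observe that $\cS_1\cup\cS_2$ is the locus where the matrix of linear syzygies
of $X$ drops rank.
\item A general pair of translates is distinguished from the dual pair in \cite{man} by an
invariant function in one case, and by the theory of spherical subgroups in the other.
A single dimension count handles both.
\item The L-equivalence is based in \cite{man} on horospherical varieties, on Igusa's
classification of spinors over arbitrary fields and on a criterion of piecewise
triviality. We compute in an affine chart instead.
\end{enumerate}

Several ideas are borrowed. The sheaves $E_y$ of Section \ref{sheaves} come from
Kuznetsov's duality \cite{kuz}, and Lemma \ref{bott} is the semiorthogonality of his
Lefschetz collection, whose fullness we do not need. Combining two such kernels is in
the spirit of the categorical joins of \cite{kp}, and testing an equivalence on an
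explicit orthogonal family is the method of \cite{bc}. The reduction of non birationality
to a statement on pairs of translates is due to \cite{or,bcp}, and \cite{or} already
exploits the quadrics through $X$, by studying their ranks. The use of Sommese's theorem and
the passage from derived to Hodge equivalence follow \cite{or}, and the incidence
correspondence of the last section is that of \cite{bcp}. We also mention that Rampazzo
and Xie \cite{rx} prove a derived equivalence by mutations for degenerate pairs, given by
sections of the normal bundle of $\cS$. As far as we know, the arguments in the first
three items above are new.

\section{Spinor varieties}

\subsection{Pure spinors}

We work over $\CC$ and begin by recalling classical facts; see \cite{che,cr,kuzspin}.
Endow $\wedge^\bullet\CC^5$ with the symmetric bilinear form $\langle\,,\rangle$ for which
the monomials $e_I$ are orthonormal. We denote by $x_I$ the coordinates of a vector $x$, and
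by $v^t$ the transpose of an operator $v$. The five operators
$\epsilon_i=e_i\wedge\cdot$ and their transposes span a ten-dimensional space $V$, on which
$$vw+wv=(v,w)\,\mathrm{id}$$
for a non degenerate symmetric form $(\,,)$. The products of an even number of elements
of $V$ of square one form the group $\Spin_{10}$. It acts irreducibly on
$\Delta=\wedge^{even}\CC^5$. Its image $G\subset\GL(\Delta)$ is stable under transposition,
and contains $\SL_5$ and the multiplications by $e^\alpha$, for $\alpha\in\wedge^2\CC^5$.

The spinor variety $\cS\subset\PP\Delta$ is the closed orbit of $G$. It has dimension ten,
and its points with $x_\emptyset\ne0$ are the $e^\alpha$. Its integral cohomology is
torsion free and concentrated in even degrees, it is simply connected, and
$\Pic(\cS)=\ZZ\cO(1)$. For $x\in\cS$, the annihilator $U_x=\{v\in V,\ vx=0\}$ is a maximal
isotropic subspace. These spaces form a rank five bundle $U$, and
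$$T\cS=\wedge^2U^\vee,\qquad \omega_\cS=\cO(-8),\qquad h^0(T\cS)=\dim\wedge^2V=45 .$$
Finally, let $R$ be the homogeneous coordinate ring of $\PP\Delta$. The ideal $I$ of $\cS$
has a minimal resolution \cite[Section 4]{cr}
\begin{equation}\label{res}
0\ra R(-8)\ra R(-6)^{10}\ra R(-5)^{16}\ra R(-3)^{16}\ra R(-2)^{10}\ra I\ra0 .
\end{equation}
We only retain that $R/I$ is Cohen-Macaulay, and that $I$ is generated by quadrics whose
syzygies are generated by linear ones.

\subsection{Orbits and self duality}

\begin{lemma}\label{orbits}
The group $G$ has two orbits in $\PP\Delta$: the orbit $\cS$ of $1$, and the orbit of
$1+e_{1234}$. Both orbit maps have sections locally in the Zariski topology.
\end{lemma}

\begin{proof}
A point with $x_\emptyset\ne0$ is uniquely of the form $e^\alpha(1+\eta)$ with
$\eta\in\wedge^4\CC^5$, and it lies on $\cS$ exactly when $\eta=0$. The map
$\SL_5\ra\wedge^4\CC^5-\{0\}$, $h\mapsto he_{1234}$, is surjective and has local sections,
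since one can locally complete a non zero vector to a basis. This proves the lemma over the
chart $x_\emptyset\ne0$. The translates of this chart cover $\PP\Delta$ because $\Delta$
is irreducible.
\end{proof}

We identify $\Delta^\vee$ with $\Delta$ by means of $\langle\,,\rangle$, so that a point $y$
defines a hyperplane $H_y$. The dual variety $\cS^\vee$ is a proper closed subset invariant
under $G^t=G$. By the lemma,
$$\cS^\vee=\cS,\qquad\mathrm{and\ so}\qquad (g\cS)^\vee=g^{-t}\cS
\quad\mathrm{for}\ g\in\GL(\Delta).$$

\subsection{Sheaves on tangent hyperplane sections}\label{sheaves}

A sheaf is called acyclic when all its cohomology groups vanish, including $H^0$.

\begin{lemma}\label{bott}
The bundle $U$ is acyclic and $\End(U)=\CC$. If $A,B\in\{\cO_\cS,U\}$ and $1\le j\le7$,
then $\Ext^\bullet(A,B(-j))=0$.
\end{lemma}

\begin{proof}
In the usual coordinates on the weights of $D_5$, the weight of $\cO(1)$ is
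$(\frac12,\dots,\frac12)$ and $\rho=(4,3,2,1,0)$. Consider an irreducible homogeneous bundle
of highest weight $\lambda$. If two coordinates of $\lambda+\rho$ add up to $j$, then
$\lambda+\rho-(\frac j2,\dots,\frac j2)$ is orthogonal to a root, and the twist of the
bundle by $\cO(-j)$ is acyclic by Bott's theorem \cite{bott}. For $\cO$, $U^\vee$, $U$ and
the traceless part of $U^\vee\otimes U$, the vector $\lambda+\rho$ is respectively
$$(4,3,2,1,0),\qquad(5,3,2,1,0),\qquad(4,3,2,1,-1),\qquad(5,3,2,1,-1).$$
The sums $1,\dots,7$ occur in all four cases, and the sum $0$ in the last two.
\end{proof}

For $y\in\cS^\vee$, the space $U'_y=\{v\in V,\ v^ty=0\}$ is maximal isotropic, since
transposition is an isometry of $V$. Let $\cE$ be the cokernel of
$U\oplus U'\ra V\otimes\cO$ on $\cS\times\cS^\vee$. Let $E_y$ be its restriction to
$\cS\times\{y\}$, and $F_y=V/U'_y$.

\begin{lemma}\label{Ey}
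Let $y,z\in\cS^\vee$.
\begin{enumerate}
\item $E_y$ is an $\cO_{H_y}$-module, Cohen-Macaulay of dimension nine. Its Hilbert
polynomial does not depend on $y$.
\item $E_y$ is globally generated, $H^\bullet(E_y)=H^0(E_y)=F_y$, and $\End(E_y)=\CC$.
\item For $1\le j\le7$, $E_y(-j)$ is acyclic and $\Ext^\bullet_\cS(E_y,E_z(-j))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $w\in V$ and $x$ in the cone over $\cS$, define $b\in V$ by
$(b,v)=\langle vwx,y\rangle$ for all $v\in V$. This is zero for $v\in U'_y$, and equals
$(v,w)\langle x,y\rangle$ for $v\in U_x$. A maximal isotropic space is its own orthogonal,
so $b\in U'_y$ and $b-\langle x,y\rangle w\in U_x$. As $b$ is linear in $x$, this shows that
the equation of $H_y$ annihilates $E_y$. In particular $E_y$ is a torsion sheaf on $\cS$.
Since $U$ and $F_y$ both have rank five, we get an exact sequence
$$0\lra U\lra F_y\otimes\cO_\cS\lra E_y\lra0 .$$
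Together with Lemma \ref{bott}, it gives all the claims except the one on $\End(E_y)$.
An endomorphism of $E_y$ acts on $F_y=H^0(E_y)$, hence on the whole sequence. It is a
scalar on $U$, so also on $F_y\otimes\cO_\cS$, which has the same rank.
\end{proof}

\section{Double spinor varieties}

From now on $\cS_1$ and $\cS_2$ meet transversely. Up to a change of coordinates,
$\cS_1=\cS$ and $\cS_2=g\cS$ for some $g\in\GL(\Delta)$. By Kleiman's theorem,
transversality holds for $g$ in a dense open subset.

\subsection{Invariants}

\begin{proposition}\label{cy}
The variety $X$ is a simply connected Calabi-Yau fivefold with $\Pic(X)=\ZZ\cO_X(1)$.
Its integral cohomology is torsion free, and the odd part is $H^5(X,\ZZ)$.
\end{proposition}

\begin{proof}
The normal bundle of $\cS_2$ has determinant $\cO(16-8)$, so $\omega_X=\cO_X$ by adjunction.
Sommese's Lefschetz theorem \cite{som} states that for smooth connected subvarieties $A,B$
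of a projective space, $\pi_k(A,A\cap B)=0$ when
$k\le\min(\dim A,\dim B+1)-\codim B$. Thus $\pi_k(\cS_1,X)=0$ for $k\le5$. So $X$ is
connected and simply connected, and has the same integral homology and cohomology as $\cS_1$
in degrees at most four. This yields $H^k(\cO_X)=0$ for $0<k<5$, and the Picard group. The
last assertion follows by universal coefficients and Poincar\'e duality.
\end{proof}

\subsection{Proper intersections}

We will use one standard fact of commutative algebra several times. If $A$ is a
Cohen-Macaulay sheaf of pure codimension $a$ on a smooth variety $Z$, let
$A^D=\mathcal{E}xt^a_Z(A,\omega_Z)$. This is a Cohen-Macaulay sheaf with the same support.
By duality for closed embeddings, it does not depend on the smooth variety $Z$ on which we
consider $A$. The symbol $\otimes$ denotes the underived tensor product, which does not
depend on $Z$ either.

\begin{lemma}\label{cm}
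Let $A,B$ be Cohen-Macaulay sheaves of pure codimensions $a,b$ on a smooth variety $Z$,
whose supports meet in codimension $a+b$. Then $A\otimes^L_ZB=A\otimes B$, this sheaf is
Cohen-Macaulay of codimension $a+b$, and
$$(A\otimes B)^D=A^D\otimes B^D\otimes\omega_Z^{-1},\qquad
\RcHom_Z(A,B)=A^D\otimes B\otimes\omega_Z^{-1}[-a].$$
\end{lemma}

\begin{proof}
Locally, $A$ and $B$ have free resolutions of lengths $a$ and $b$. Their tensor product has
length $a+b$ and is exact outside a closed subset of codimension $a+b$. By the acyclicity
lemma \cite{ps}, such a complex has no higher homology. It is therefore a resolution of
$A\otimes B$, whence the first two claims. These also apply to the pairs $(A^D,B^D)$ and
$(A^D,B)$, and the formulas follow from $\RcHom_Z(A,\omega_Z)=A^D[-a]$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
The variety $X\subset\PP\Delta$ is non degenerate and linearly normal, and it determines
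the unordered pair $\{\cS_1,\cS_2\}$.
\end{proposition}

\begin{proof}
Let $I_1,I_2,I_X\subset R$ be the ideals of $\cS_1,\cS_2,X$. By (\ref{res}), Lemma \ref{cm}
applies to $R/I_1$ and $R/I_2$ on the affine space $\Delta$. First, $R/(I_1+I_2)$ is
Cohen-Macaulay of dimension six, hence equal to $\bigoplus_kH^0(\cO_X(k))$. This gives the
first assertion, and $I_X=I_1+I_2$. Second, $\Tor_1^R(R/I_1,R/I_2)=0$, which means that
$I_1\cap I_2=I_1I_2$. So the sum map $I_1\oplus I_2\ra I_X$ is bijective in degrees at
most three.

Let $M$ be the $R$-module whose generators are the quadrics in $I_X$, and whose relations
are their linear syzygies. It depends only on the part of $I_X$ of degree at most three.
The same construction applied to $I_i$ gives back $I_i$, by (\ref{res}). Hence
$M\simeq I_1\oplus I_2$. So $\cS_1$ and $\cS_2$ are the two components of the locus where
the sheaf associated with $M$ is not locally free.
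\end{proof}

\section{Double mirrors}

We now compare $X=\cS\cap g\cS$ with $Y=\cS\cap g^{-t}\cS$.

\begin{proposition}\label{defeq}
The varieties $\cS_1^\vee$ and $\cS_2^\vee$ meet transversely, and $Y$ is deformation
equivalent to $X$.
\end{proposition}

\begin{proof}
Transversality of $\cS_1$ and $\cS_2$ means that no hyperplane is tangent to both at a common
point, that is, their conormal varieties in $\PP\Delta\times\PP\Delta^\vee$ are disjoint.
By biduality these are also the conormal varieties of $\cS_1^\vee$ and $\cS_2^\vee$. So $X$
and $Y$ are two fibers of the smooth family of transverse intersections $\cS\cap h\cS$,
whose base is open in $\GL(\Delta)$, hence connected.
\end{proof}

In particular Propositions \ref{cy} and \ref{unique} apply to $Y$.

\subsection{Derived equivalence}

The map $(g,g^{-t})$ preserves the pairing $\langle x,y\rangle$. So we can transport $\cE$ to
a sheaf $\cE_i$ on $\cS_i\times\cS_i^\vee$ for $i=1,2$, whose restrictions $E_{i,y}$ satisfy
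Lemma \ref{Ey}. Let
$$\cK=\cE_{1|X\times Y}\otimes\cE_{2|X\times Y}.$$
Its restriction to $X\times\{y\}$ is $K_y=E_{1,y}\otimes E_{2,y}$.

\begin{proposition}\label{dereq}
The Fourier-Mukai functor $\Phi:D^b(Y)\ra D^b(X)$ with kernel $\cK$ is an equivalence.
\end{proposition}

\begin{proof}
We make two preliminary remarks. Each of $\cS_1,\cS_2,X$ is non degenerate, with Picard
group generated by $\cO(1)$. Its hyperplane sections are therefore distinct prime divisors,
and any two distinct hyperplanes cut it in codimension two. Next, by Beilinson \cite{bei},
any $n+1$ consecutive line bundles form a full exceptional collection on $\PP^n$. So if $A$
is a sheaf on $\PP^n$,
\begin{equation}\label{bei}
A(-j)\ \mbox{acyclic for}\ p\le j\le q\quad\Longrightarrow\quad
A\in\langle\cO(q-n),\dots,\cO(p-1)\rangle,
\end{equation}
where the brackets denote the triangulated subcategory generated.

\smallskip\noindent{\bf Step 1: flatness.}
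Let $y\in Y$. On $H_y\simeq\PP^{14}$, the sheaves $E_{1,y}$ and $E_{2,y}$ are Cohen-Macaulay of
codimension five. Their supports meet in $X\cap H_y$, of codimension ten. By Lemma \ref{cm},
$K_y$ is Cohen-Macaulay of dimension four, and
\begin{equation}\label{Ky}
K_y=E_{1,y}\otimes^L_{H_y}E_{2,y},\qquad K_y^D=E_{1,y}^D\otimes E_{2,y}^D(15).
\end{equation}
A class in the Grothendieck ring of sheaves on $\PP^{14}$ is determined by its Hilbert
polynomial, so the first formula shows that the Hilbert polynomial of $K_y$ does not depend
on $y$. Hence $\cK$ is flat over $Y$, and $\Phi(\cO_y)=K_y$.

\smallskip\noindent{\bf Step 2: $\Ext^\bullet_X(K_y,K_z)=0$ for $y\ne z$.}
Let $\Pi=H_y\cap H_z\simeq\PP^{13}$. The sheaf
$$B_i=E_{i,y}^D\otimes E_{i,z}(8)$$
is annihilated by the equations of $H_y$ and $H_z$, so it is a sheaf on $\Pi$. By Lemma
\ref{cm} on $\cS_i$, it is Cohen-Macaulay of dimension eight, and
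$\RcHom_{\cS_i}(E_{i,y},E_{i,z})=B_i[-1]$. Lemma \ref{Ey} then says that $B_i(-j)$ is acyclic
for $1\le j\le7$. By (\ref{bei}),
$$B_1,\,B_2\in\langle\cO_\Pi(-6),\dots,\cO_\Pi\rangle .$$
On $\Pi$ these two sheaves have codimension five, and their supports meet in $X\cap\Pi$, of
codimension ten. By Lemma \ref{cm} their tensor product is the derived one, so
$$B_1\otimes B_2(-1)\in\langle\cO_\Pi(-13),\dots,\cO_\Pi(-1)\rangle .$$
This sheaf is therefore acyclic. The claim follows, since Lemma \ref{cm} on $X$ and
(\ref{Ky}) give
$$\RcHom_X(K_y,K_z)=K_y^D\otimes K_z[-1]=B_1\otimes B_2(-1)[-1].$$

\smallskip\noindent{\bf Step 3: $\End(K_y)=\CC$.}
We drop the index $y$, and let $F_i=H^0(E_i)$. Let $C$ be the kernel of the surjection
$F_2\otimes\cO_H\ra E_2$ on $H\simeq\PP^{14}$. By Lemma \ref{Ey}, $C(-j)$ is acyclic for
$0\le j\le7$, so $C\in\langle\cO_H(-7),\dots,\cO_H(-1)\rangle$ by (\ref{bei}). Apply the
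functor $E_1\otimes^L_H-$, considered with values in $D^b(\cS_1)$. By (\ref{Ky}) we get a
distinguished triangle
$$C'\lra E_1\otimes F_2\lra K,\qquad\mathrm{with}\quad
C'\in\langle E_1(-7),\dots,E_1(-1)\rangle .$$
By Lemma \ref{Ey}, $H^\bullet(C')=0$ and $\Ext^\bullet_{\cS_1}(E_1,C')=0$. The first
vanishing gives $H^0(K)=F_1\otimes F_2$. The second one, with $\End(E_1)=\CC$, shows that
every morphism $E_1\ra K$ is of the form $e\mapsto e\otimes f$ for a unique $f\in F_2$.

Composing these morphisms with an endomorphism $\phi$ of $K$, we see that $\phi$ acts on
$F_1\otimes F_2$ as $1\otimes b$, for some $b\in\End(F_2)$. By symmetry it also acts as
$a\otimes1$, for some $a\in\End(F_1)$. So it acts by a scalar. Since $K$ is globally
generated, $\phi$ is a scalar.

\smallskip\noindent{\bf Step 4: conclusion.}
We use the criterion of Bondal-Orlov and Bridgeland \cite{bo}, \cite[Theorem 1.1]{bri}. A
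Fourier-Mukai functor $\Phi:D^b(Y)\ra D^b(X)$ between smooth projective varieties is fully
faithful if $\End(\Phi\cO_y)=\CC$ for all $y$, and $\Ext^k(\Phi\cO_y,\Phi\cO_z)=0$ unless
$y=z$ and $0\le k\le\dim Y$. It is then an equivalence if
$\Phi\cO_y\otimes\omega_X\simeq\Phi\cO_y$ for all $y$. These conditions hold by Steps 2 and 3,
since the $K_y$ are sheaves on a smooth fivefold with trivial canonical bundle.
\end{proof}

\begin{corollary}\label{hodge}
The polarized Hodge structures $H^5(X,\ZZ)$ and $H^5(Y,\ZZ)$ are isomorphic.
\end{corollary}

\begin{proof}
Consider two derived equivalent smooth projective varieties of odd dimension $n$, whose
integral cohomology vanishes in odd degrees smaller than $n$. Their groups $H^n$ modulo
torsion are isomorphic polarized Hodge structures \cite[Proposition 2.1]{or}. (The reason,
due to Addington, is that this lattice is the image of odd topological K-theory, on which
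Fourier-Mukai functors act.) We conclude by Propositions \ref{cy} and \ref{dereq}.
\end{proof}

\subsection{Non birationality}

\begin{lemma}\label{linalg}
For $a,b\in\GL_n$, the space of $n\times n$ matrices $z$ such that $z^tb=az$ has dimension
at most $n(n+1)/2$.
\end{lemma}

\begin{proof}
For $w=b^tz$ the equation reads $w^t=cw$, where $c=ab^{-t}$. Replacing $w$ by $pwp^t$
replaces $c$ by $pcp^{-1}$, so we may suppose that $c$ is upper triangular. If a solution
$w$ is strictly upper triangular, then so is $w^t=cw$, and $w=0$. The space of solutions
thus meets a subspace of dimension $n(n-1)/2$ trivially.
\end{proof}

\begin{proposition}\label{nonbir}
For general $g\in\GL(\Delta)$, the varieties $X$ and $Y$ are not birational.
\end{proposition}

\begin{proof}
Since the canonical bundles are trivial, a birational map from $X$ to $Y$ is an isomorphism
outside subsets of codimension at least two. It identifies the effective generators of the
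Picard groups, and their spaces of sections. By Proposition \ref{unique} it is induced by
some $u\in\GL(\Delta)$, and
$$\{u\cS,\,ug\cS\}=\{\cS,\,g^{-t}\cS\}.$$
Let $\Gamma\subset\GL(\Delta)$ be the stabilizer of $\cS$. Its dimension is at most
$1+h^0(T\cS)=46$. If $u\cS=\cS$, let $(a,b)=(g^tug,u)$. Otherwise let $(a,b)=(g^tu,ug)$.
In both cases $a,b\in\Gamma$, and we have respectively
$$g^tbg=a\qquad\mathrm{or}\qquad g^tb=ag .$$
Fix $a$ and $b$. By Lemma \ref{linalg}, the solutions $g\in\GL_{16}$ of the second equation
form a variety of dimension at most $136$. The same is true of the first one, because the
Zariski tangent space at a solution $g$ is defined by $z^t(bg)=-(g^tb)z$. Letting $a$ and $b$
vary, we find that $g$ belongs to a constructible subset of $\GL_{16}$ of dimension at most
$$46+46+136=228<256 .\qedhere$$
\end{proof}

\subsection{L-equivalence}

\begin{lemma}\label{classes}
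The class of $\cS-H_y$ is $\LL^{10}$ if $y\in\cS^\vee$, and $\LL^{10}+\LL^7$ otherwise.
These varieties form a Zariski locally trivial family over $\cS^\vee$, and also over its
complement.
\end{lemma}

\begin{proof}
The family is equivariant for the action $(x,y)\mapsto(h^{-t}x,hy)$ of $G$. So Lemma
\ref{orbits} gives the local triviality, and reduces us to two values of $y$. For $y=1$ we
get the chart $\AA^{10}$ of the $e^\alpha$.

For $y=1+e_{1234}$ we get the open subset $x_\emptyset+x_{1234}\ne0$ of $\cS$. On the previous
chart,
$$x_{1234}/x_\emptyset=P(\alpha)=\alpha_{12}\alpha_{34}-\alpha_{13}\alpha_{24}
+\alpha_{14}\alpha_{23}.$$
The part of $\cS-H_y$ where $x_\emptyset\ne0$ is therefore $\{P\ne-1\}\subset\AA^{10}$. The
remaining part is defined by $x_\emptyset=0$, $x_{1234}\ne0$. It is isomorphic to
$\{P=0\}\subset\AA^{10}$, because the element $\prod_{i=1}^4(\epsilon_i+\epsilon_i^t)$ of $G$
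exchanges $x_\emptyset$ and $x_{1234}$ up to sign. Now project $\{P=0\}$ and $\{P=-1\}$ to
$(\alpha_{12},\alpha_{13},\alpha_{14})\in\AA^3$. Away from the origin both are Zariski
locally trivial $\AA^6$-bundles. Over the origin the fibers are $\AA^7$ and the empty set.
Hence
$$[\cS-H_y]=\LL^{10}-[P=-1]+[P=0]=\LL^{10}+\LL^7.\qedhere$$
\end{proof}

\begin{proposition}\label{leq}
In the Grothendieck ring of varieties, $([X]-[Y])\LL^7=0$.
\end{proposition}

\begin{proof}
Let $\Omega=\{(x,y)\in\cS_1\times\cS_2^\vee,\ \langle x,y\rangle\ne0\}$. Its fiber over
$y\in\cS_2^\vee$ is $\cS_1-H_y$, and $y$ lies on $\cS_1^\vee$ exactly when $y\in Y$. By Lemma
\ref{classes},
$$[\Omega]=[\cS](\LL^{10}+\LL^7)-[Y]\LL^7 .$$
Projecting to $\cS_1$ gives the same formula with $X$ in place of $Y$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
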